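# Angles of beta simplices from a Gaussian integral and the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko's recursive scheme determines the expected internal angles of beta and beta′ random simplices. We give a short, self-contained proof that treats both families at once and covers all parameters. We compute the expected angle directly from a Gaussian integral. Both recursive relations then follow from one application of the divergence theorem in the plane. The proof also gives the closed integral formula for the angles, which was previously obtained by solving the recursion.

## 1. Introduction

### 1.1 The theorem

The *beta* density on $\mathbb R^{n-1}$ is proportional to $(1-|x|^2)^\beta$ on the unit ball. Here $\beta\ge-1$, and $\beta=-1$ means the uniform law on the sphere. The *beta′* density is proportional to $(1+|x|^2)^{-\beta}$, with $\beta>(n-1)/2$. Put $\kappa=1$ in the first case and $\kappa=-1$ in the second, and set

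$$
\rho(x)=\sqrt{1-\kappa|x|^2},\qquad U=\{t\in\mathbb R:\kappa t^2<1\},\qquad a=2\kappa\beta+n-1 .
$$

We use $\rho$ in every dimension. Densities written in terms of $\rho$ are zero where $\kappa|x|^2\ge1$. The *admissible* parameters are $a\ge n-3$ for $\kappa=1$, and $a<0$ for $\kappa=-1$.

For $1\le k\le m\le n$, take independent points $X_1,\dots,X_m\in\mathbb R^{m-1}$ with density proportional to $\rho^{a-m+1}$. Let $J_{m,k}$ be the expected internal angle of the simplex $[X_1,\dots,X_m]$ at its face $[X_1,\dots,X_k]$. The full angle is $1$. Define

$$
B(p)=\int_U\rho^p,\qquad F(t)=\frac12+\frac1{B(a-1)}\int_0^t\rho^{a-1},\qquad
I_{m,k}=\frac1{B(ak-1)}\int_U\rho^{ak-1}F^{m-k},
\tag{1}
$$

and put $\mathbb I_{m,k}=\binom mk I_{m,k}$ and $\mathbb J_{m,k}=\binom mk J_{m,k}$.

These are the quantities of [K1], whose arXiv numbering we follow:

- For $\kappa=1$, they are $J_{m,k}(\beta+\frac{n-m}2)$ and $I_{m,k}(2\beta+n-1)$. To match the definition of $I$, substitute $t=\sin u$ in (1).
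- For $\kappa=-1$, they are $\tilde J_{m,k}(\beta-\frac{n-m}2)$ and $\tilde I_{m,k}(2\beta-n+1)$. Here substitute $t=\tan u$.

Trivially $I_{m,m}=J_{m,m}=1$ and $I_{m,m-1}=J_{m,m-1}=\frac12$. As in [K1], these values are conventions when the definitions degenerate, which happens only for $n\le2$.

**Theorem 1** (Kabluchko [K1, Proposition 2.1 and Theorems 2.2–2.5]). *For $1\le k\le n$ and every admissible $a$,*

$$
\sum_{m=k}^n\mathbb I_{n,m}\,\mathbb J_{m,k}=\binom nk,\qquad
\sum_{m=k}^n(-1)^{n-m}\,\mathbb I_{n,m}\,\mathbb J_{m,k}=\delta_{n,k}.
\tag{2}
$$

*Consequently,*

$$
\mathbb J_{n,k}=\sum(-1)^\ell\,\mathbb I_{n_0,n_1}\cdots\mathbb I_{n_{\ell-1},n_\ell}\binom{n_\ell}k,
\tag{3}
$$

$$
2\,\mathbb J_{n,k}={\sum}'(-1)^\ell\,\mathbb I_{n_0,n_1}\cdots\mathbb I_{n_{\ell-1},n_\ell}\left[\binom{n_\ell}k+\delta_{n_\ell,k}\right].
\tag{4}
$$

*The sum in (3) runs over all chains $n=n_0>\dots>n_\ell\ge k$ with $\ell\ge0$. The sum in (4) runs over those chains in which every $n-n_j$ is even.*

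Formula (4) corrects a slip in [K1, Theorems 2.3 and 2.5], where the Kronecker term is kept only for $\ell=0$. That version would give $\mathbb J_{3,1}=1$, whereas the angle sum of a triangle is $\frac12$. The recursions in [K1] are unaffected.

### 1.2 Previous work

The proof of (2) in [K1] applies the sum rule and the Gauss–Bonnet relation for conic intrinsic volumes to the tangent cones of the simplex. A variant there uses McMullen's nonlinear angle-sum relations [McM]. Most of the work lies in taking expectations, and is done by Kabluchko, Thäle and Zaporozhets [KTZ, Theorems 1.12 and 1.18]. It requires three results:

1. The Ruben–Miles canonical decomposition for beta and beta′ points spanning a flat of arbitrary codimension ([RM], [KTZ, Theorem 3.3]).
2. A formula for the expected external angle at a face, and the independence of that angle from the shape of the face [KTZ, Theorems 1.6 and 1.16].
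3. A theorem on how expected internal angles change with the ambient dimension [KTZ, Theorem 4.1].

In a separate paper [K2], Kabluchko solved the recursion and obtained

$$
J_{m,k}=\frac1{B(am)}\int_U\rho^{am}G^{m-k},\qquad
G(s)=\frac12+\frac{i}{B(a-1)}\int_0^s\rho^{-a-2}.
\tag{5}
$$

Kabluchko and Steigenberger [KSt] extended the theory to unequal parameters, again by combining integral geometry with a study of special functions. I know of no earlier proof of (2) or (5) that avoids this machinery.

### 1.3 What is new

The contribution is the proof, which runs in the opposite direction. Section 2 proves (5) directly, and Section 3 deduces both relations (2) from one divergence identity.

The proof uses neither the three results listed above nor any angle-sum or Gauss–Bonnet relation. External angles never appear, and there is no induction on the dimension. Its tools are changes of variables, Fourier inversion on the line, the planar divergence theorem and the identity theorem for analytic functions.

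Several ingredients have precedents. Linearizing a Gaussian exponent is the classical way to compute angles of regular simplices [Ro, VS]; see [Sch] for a recent extension to other cones. It is remarked in [KTZ, §1.2] that the methods for regular simplices do not seem to generalize to finite $\beta$. We make them apply by adding one dimension and weighting by inverse volume. The Jacobian used for this is the hyperplane case of the Blaschke–Petkantschin formula, whose use for beta laws goes back to Miles [Mi]. We compute it below. Section 3 is modelled on the usual proof of the Cauchy–Pompeiu formula. Analytic continuation in $\beta$ is also used in [KSc].

## 2. Computing the internal angle

In Sections 2 and 3 we assume $\kappa a>n+6$, which makes convergence immediate. Section 4 removes this assumption.

We need two elementary identities. The first follows by squaring:

$$
\rho\bigl(c+\rho(c)x\bigr)=\rho(c)\rho(x)\qquad\text{for }x\perp c.
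\tag{6}
$$

The second is Wallis's identity

$$
B(p)B(p-1)=\frac{2\pi}{\kappa(p+1)}\qquad\text{for }\kappa(p+1)>0.
\tag{7}
$$

It holds because $B(p)$ equals $\sqrt\pi\,\Gamma(\frac{p+2}2)/\Gamma(\frac{p+3}2)$ for $\kappa=1$, and $\sqrt\pi\,\Gamma(-\frac{p+1}2)/\Gamma(-\frac p2)$ for $\kappa=-1$.

We now prove (5). It is trivial for $m=1$, so let $2\le m\le n$. Take independent points $Z_1,\dots,Z_m$ with density proportional to $\rho^{a-m+1}$, but **in $\mathbb R^m$ instead of $\mathbb R^{m-1}$**. Let $A$ be the internal angle of $[Z_1,\dots,Z_m]$ at $[Z_1,\dots,Z_k]$, measured in the affine hull of the simplex. Let $\Delta$ be the $(m-1)$-volume of the parallelotope spanned by $Z_2-Z_1,\dots,Z_m-Z_1$.

### Step 1: weighting by inverse volume

We claim that

$$
\mathbb E[A/\Delta]=J_{m,k}\;\mathbb E[1/\Delta].
\tag{8}
$$

Almost every tuple $(z_1,\dots,z_m)$ can be written uniquely as $z_j=(y_j,\,b+\langle v,y_j\rangle)$, with $y_j,v\in\mathbb R^{m-1}$ and $b\in\mathbb R$. For fixed $y=(y_1,\dots,y_m)$, the linear map from $(b,v)$ to the $m$ last coordinates has determinant $\pm\Delta(y)$. Also $\Delta(z)=\sqrt{1+|v|^2}\,\Delta(y)$. Hence

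$$
\frac{dz_1\cdots dz_m}{\Delta(z)}=\frac{db\,dv}{\sqrt{1+|v|^2}}\;dy_1\cdots dy_m .
$$

Fix $(b,v)$, that is, a hyperplane, and let $c$ be its point nearest to the origin. Only hyperplanes with $\kappa|c|^2<1$ contribute. On the hyperplane, $dy_j$ is a constant multiple of Lebesgue measure.

Write $z_j=c+\rho(c)x_j$. By (6), the product of the densities becomes a constant times $\prod_j\rho(x_j)^{a-m+1}$, where the $x_j$ range over an $(m-1)$-dimensional linear subspace. This is the law that defines $J_{m,k}$, and similarities preserve angles. So the inner integral with the factor $A$ is $J_{m,k}$ times the inner integral without it. Integrating over $(b,v)$ gives (8).

### Step 2: a Gaussian integral

By (6), each coordinate of $Z_j$ has density proportional to $\rho^{a-m+1}\rho^{m-1}$. This density is therefore $g=\rho^a/B(a)$. Put

$$
\phi(\lambda)=\int_{\mathbb R}e^{-i\lambda s}g(s)\,ds,\qquad
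h(s)=\frac1{2\pi}\int_0^\infty e^{i\lambda s}\phi(\lambda)\,d\lambda .
$$

The functions $g$, $sg$, $s^2g$ are $C^3$ on $\mathbb R$, and their derivatives of orders $0$ to $3$ are integrable. So $\phi,\phi',\phi''$ are continuous and $O(|\lambda|^{-3})$. In particular, $h$ is bounded and $C^1$.

Let

$$
C=\Bigl\{\lambda\in\mathbb R^m:\ \sum_j\lambda_j=0,\ \ \lambda_j\ge0\text{ for }j>k\Bigr\},\qquad d\lambda=d\lambda_2\cdots d\lambda_m .
$$

The map $\lambda\mapsto\sum_j\lambda_jZ_j$ has Jacobian $\Delta$ and sends $C$ onto the tangent cone at $[Z_1,\dots,Z_k]$. The angle of a cone is its standard Gaussian measure, so

$$
(2\pi)^{(m-1)/2}\,\frac A\Delta=\int_C\exp\Bigl(-\tfrac12\Bigl|\sum_j\lambda_jZ_j\Bigr|^2\Bigr)\,d\lambda .
$$

Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^m$, so that $e^{-|x|^2/2}=\mathbb E\,e^{-i\langle\xi,x\rangle}$. Since the $Z_j$ are independent and rotation invariant, and $C$ is a cone,

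$$
(2\pi)^{(m-1)/2}\,\mathbb E[A/\Delta]
=\mathbb E\int_C\prod_{j=1}^m\phi(|\xi|\lambda_j)\,d\lambda
=\mathbb E|\xi|^{1-m}\int_C\prod_{j=1}^m\phi(\lambda_j)\,d\lambda .
$$

Fubini's theorem applies because $|\phi|\le1$, $\phi\in L^1$, and $\mathbb E|\xi|^{1-m}<\infty$ in $\mathbb R^m$.

Insert $\phi(\lambda_1)=\int g(s)e^{is(\lambda_2+\dots+\lambda_m)}ds$. Integration over $\lambda_j$ gives $2\pi g(s)$ for $2\le j\le k$, and $2\pi h(s)$ for $j>k$. Thus $\mathbb E[A/\Delta]=c_m\int_U g^kh^{m-k}$, where $c_m\in(0,\infty)$ does not depend on $k$. For $k=m$ we have $A=1$, so $\mathbb E[1/\Delta]=c_m\int_U g^m$. Now (8) gives

$$
J_{m,k}=\int_U g^kh^{m-k}\Big/\int_U g^m .
\tag{9}
$$

### Step 3: identifying $h$

The Fourier transform of the equation $(1-\kappa s^2)g'+\kappa asg=0$ is

$$
(\lambda\phi)''+a\phi'+\kappa\lambda\phi=0 .
$$

Multiply by $e^{i\lambda s}$ and integrate by parts over $(0,\infty)$. Since $\phi(0)=1$, the three terms give, respectively,

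$$
-1+2\pi i s^2h',\qquad -a-2\pi i\,ash,\qquad -2\pi i\kappa h' .
$$

Hence $\rho^2h'+\kappa ash=i\kappa(a+1)/2\pi$ on $U$. By (7),

$$
\Bigl(\frac hg\Bigr)'=\frac{\rho^2h'+\kappa ash}{\rho^2g}=\frac{i\rho^{-a-2}}{B(a-1)}=G'.
$$

As $\phi$ is even, $h(0)=g(0)/2$. Therefore $h=gG$ on $U$, and (9) becomes (5). ∎

We also record that $\rho^aG=B(a)h$ is bounded on $U$.

## 3. Both relations from the divergence theorem

For $\theta\in\{0,1\}$ let

$$
S_\theta=\sum_{m=k}^n(-1)^{\theta(n-m)}\binom{n-k}{m-k}I_{n,m}J_{m,k}.
$$

Since $\binom nm\binom mk=\binom nk\binom{n-k}{m-k}$, the relations (2) say that $S_\theta=(1-\theta)^{n-k}$, with $0^0=1$.

**The sum as a double integral.** For $(t,s)\in U^2$ put

$$
w=\rho(t)^a\rho(s)^a,\qquad H_m=\binom{n-k}{m-k}\,w^m\,(F(t)-\theta)^{n-m}\,G(s)^{m-k},
$$

$$
H=\sum_{m=k}^nH_m=w^k\bigl(F(t)-\theta+wG(s)\bigr)^{n-k},\qquad H^*=\sum_{m=k}^n mH_m .
$$

Because $F(-t)=1-F(t)$, replacing $F$ by $F-1$ in $I_{n,m}$ multiplies it by $(-1)^{n-m}$. Multiply the integrals (1) and (5), and use (7) with $p=am$. This gives the absolutely convergent integral

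$$
S_\theta=\frac{\kappa}{2\pi}\iint_{U^2}\frac{H+aH^*}{\rho(t)}\,dt\,ds .
\tag{10}
$$

**The integrand is a divergence.** Set

$$
D=\rho(t)\,\partial_t+i\rho(s)^2\,\partial_s,\qquad
\zeta=\frac t{\rho(t)}+is,\qquad
V=\frac{\bigl(\rho(t),\ i\rho(s)^2\bigr)}{\rho(t)\,\zeta}.
$$

The complex-valued vector field $V$ is smooth on $U^2\setminus\{0\}$. From the definitions,

$$
DF=\frac{\rho(t)^a}{B(a-1)}=-w\,DG,\qquad Dw=-\kappa a\zeta w .
$$

When $D$ acts on $H=w^k(F-\theta+wG)^{n-k}$, the derivatives of $F$ and $G$ therefore cancel, and only $w$ is differentiated. So $DH=(Dw/w)H^*$, which means

$$
V\cdot\nabla H=-\frac{\kappa aH^*}{\rho(t)} .
$$

Next, $\partial_t\zeta=\rho(t)^{-3}$, $\partial_s\zeta=i$, and $\rho(s)^2-\rho(t)^{-2}=-\kappa\zeta\bar\zeta$. Hence

$$
\operatorname{div}V=\frac{\rho(s)^2-\rho(t)^{-2}-2i\kappa s\zeta}{\rho(t)\,\zeta^2}
=-\kappa\,\frac{\bar\zeta+2is}{\rho(t)\,\zeta}=-\frac{\kappa}{\rho(t)} .
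$$

Thus (10) reads

$$
S_\theta=-\frac1{2\pi}\iint_{U^2\setminus\{0\}}\operatorname{div}(HV)\,dt\,ds .
$$

**The boundary terms.** Apply the divergence theorem on the square $[-R,R]^2$ with the disc of radius $\varepsilon$ about the origin removed. Let $R\uparrow\sup U$ and $\varepsilon\downarrow0$.

The functions $w$, $F$ and $wG$ are bounded, and $k\ge1$, so $H=O(w)$. On the boundary of the square we have $w\le\rho(R)^a$. There we also have

$$
|\rho(t)\zeta|^2=t^2+s^2\rho(t)^2=s^2+t^2\rho(s)^2\ge R^2,
$$

so $|V|=O(R)$. The flux of $HV$ through the square is thus $O(R^2\rho(R)^a)$. This tends to $0$ for both signs of $\kappa$.

On the small circle, the component of $V$ along $(t,s)/\varepsilon$ is

$$
\frac1\varepsilon\cdot\frac{t\rho(t)+is\rho(s)^2}{t+is\rho(t)}=\frac{1+O(\varepsilon^2)}{\varepsilon}.
$$

The flux out of the disc therefore tends to $2\pi H(0,0)$. Since $w(0,0)=1$ and $F(0)=G(0)=\frac12$, we conclude that

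$$
S_\theta=H(0,0)=\bigl(\tfrac12-\theta+\tfrac12\bigr)^{n-k}=(1-\theta)^{n-k}.
$$

This proves (2) for $\kappa a>n+6$. ∎

## 4. Completion of the proof of Theorem 1

**All admissible parameters.** For $n\le2$, (2) follows from the trivial values in Section 1.1. Let $n\ge3$.

By definition, $J_{m,k}$ is the average of the angle against the weight $\prod_j\rho(x_j)^{a-m+1}$. Likewise, $I_{n,m}$ is the average of the indicator of $\{t_1,\dots,t_{n-m}\le t\}$ against the weight $\rho(t)^{am-1}\prod_j\rho(t_j)^{a-1}$.

Both are therefore ratios of Laplace transforms $\int e^{a\psi}\,d\mu$, where the real function $\psi$ and the positive measure $\mu$ do not depend on $a$. Such a transform is real analytic on any open interval where it is finite. So both sides of (2) are analytic on $(n-3,\infty)$ for $\kappa=1$, and on $(-\infty,0)$ for $\kappa=-1$. They agree for $\kappa a>n+6$, hence on the whole interval.

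It remains to treat $\kappa=1$ and $a=n-3$, that is, $\beta=-1$. All $I_{n,m}$, and all $J_{m,k}$ with $m<n$, are still analytic near this point. As $\beta\downarrow-1$, the beta law converges weakly to the uniform law on the sphere, because it is rotation invariant and its mass concentrates at $|x|=1$. The angle is bounded and is continuous at affinely independent tuples. These have probability one under the limit law, since $n\ge3$. So $J_{n,k}$ is continuous at $\beta=-1$, and (2) holds there too.

**The chain formulas.** A parameter admissible for $n$ is admissible for every smaller $n$. So (2) gives the identities

$$
\mathbb I\,\mathbb J=P,\qquad \mathbb I^-\mathbb J=\mathrm{Id}
$$

between lower triangular $n\times n$ matrices, where $P_{m,k}=\binom mk$ and $\mathbb I^-_{m,k}=(-1)^{m-k}\mathbb I_{m,k}$.

Write $\mathbb I=\mathrm{Id}+N$ and $\frac12(\mathbb I+\mathbb I^-)=\mathrm{Id}+N_0$. The matrices $N$ and $N_0$ are strictly lower triangular, and $N_0$ keeps the entries of $N$ with $m-k$ even. Hence

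$$
\mathbb J=\sum_{\ell\ge0}(-N)^\ell P,\qquad 2\,\mathbb J=\sum_{\ell\ge0}(-N_0)^\ell(P+\mathrm{Id}).
$$

The $(n,k)$ entries are (3) and (4). This completes the proof of Theorem 1. ∎

The dual relation [K1, Proposition 2.6] is the identity $\mathbb J\,\mathbb I^-=\mathrm{Id}$, which follows at once.

## 5. Two complements

This section is not needed for Theorem 1. It recovers the integral formulas of [K2] in their full range, and the arithmetic statements [K1, Theorems 2.7, 2.8, 2.10 and 2.11].

**Corollary 2.** *Formula (5) holds for $\kappa=1$, $m\ge3$, $a\ge m-3$, and for $\kappa=-1$, $am<-1$.*

*Proof.* Expand $G^{m-k}$ binomially. The right side of (5) becomes a linear combination, with analytic coefficients, of the integrals

$$
\int_{U\cap(0,\infty)}\rho(s)^{am}\Bigl(\int_0^s\rho^{-a-2}\Bigr)^j ds,\qquad 0\le j\le m-k .
$$

Written as multiple integrals, these are Laplace transforms in $a$ of positive measures.

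For $\kappa=1$ and $a\ge0$, the integrand is at most $(\int_0^s\rho^{-2})^j=(\operatorname{artanh}s)^j$, which is integrable. For $\kappa=-1$, it is $O\bigl((s^{am}+s^{a(m-j)-j})\log^js\bigr)$ as $s\to\infty$, and both exponents are below $-1$.

So the right side of (5) is analytic in the interior of the stated ranges. For $\kappa=1$ it is also continuous at $a=m-3$, by dominated convergence. The continuation argument of Section 4 now applies. ∎

**Corollary 3.** *Let $2\beta$ be an integer. Put $r=2\beta+n-1$ in the beta case and $r=2\beta-n$ in the beta′ case. If $r$ is odd, then $\mathbb I_{m,k}$ and $\mathbb J_{m,k}$ are rational. If $r$ is even, they are polynomials in $\pi^{-2}$ over $\mathbb Q$ of degree at most $\lfloor(m-k)/2\rfloor$.*

*Proof.* We may assume $n\ge3$, so that $r\ge0$. By (3), it suffices to treat $I_{m,k}$. Substitute $t=\sin u$ or $t=\tan u$. Then $dF/du$ is proportional to $\cos^ru$, and $F-\frac12$ is odd. So $I_{m,k}$ is a rational linear combination of the numbers

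$$
M_j=\int_{-\pi/2}^{\pi/2}\bigl(F-\tfrac12\bigr)^{2j}\cos^pu\,du\Big/\int_{-\pi/2}^{\pi/2}\cos^pu\,du,\qquad 0\le 2j\le m-k,
$$

where $p=rk$ in the beta case and $p=(r+1)k-1$ in the beta′ case.

If $r$ is odd, $(F-\frac12)^2$ is a rational polynomial in $\cos^2u$. The identity $\int\cos^{q+2}=\frac{q+1}{q+2}\int\cos^q$ then shows that $M_j$ is rational.

If $r$ is even, $\pi(F-\frac12)$ is $u$ plus a rational combination of $\sin2u,\sin4u,\dots,\sin ru$. So $\pi^{2j}(F-\frac12)^{2j}\cos^pu$ is a rational combination of terms $u^{2l}\cos\nu u$ with $0\le l\le j$, and $u^{2l-1}\sin\nu u$ with $1\le l\le j$, where $\nu\equiv p\pmod2$.

By repeated integration by parts, each term integrates to $\pi^e$ times a rational polynomial in $\pi^2$ of degree at most $j$. Here $e=1$ for even $p$ and $e=0$ for odd $p$. The denominator of $M_j$ is a nonzero rational multiple of $\pi^e$. Hence $M_j$ is a rational polynomial in $\pi^{-2}$ of degree at most $j$. ∎
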